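\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\proj}{\mathrm{Proj}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The Critical Window for Reconstructing a Random Hypergraph\\ From Its Graph Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
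\maketitle

\begin{abstract}
Replacing each hyperedge of a hypergraph by a clique gives its \emph{graph projection}. For a random $d$-uniform hypergraph, the exponent of the density at which the projection can no longer be inverted is known. We determine what happens at that exponent, for every $d\ge3$. For $d\ge6$ the optimal probability of exact recovery jumps from $1$ to $0$ at a constant which we identify through a distributional fixed-point equation. For $d=3,4$ the probability has an explicit limit strictly between $0$ and $1$. For $d=5$ it follows an explicit curve and then jumps to $0$.

For $d\ge5$ we also compute the entropy lost in the projection, and we find the sharp threshold for recovery from the similarity matrix. The results for $d\ge 5$ are information-theoretic.
\end{abstract}

\section{Introduction}

Interactions within groups are often stored pair by pair. A co-authorship network, for example, records who has worked with whom but not the author lists themselves. The stored graph is the projection of a hypergraph, and one would like to know when the hypergraph can be read back from it.

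Bresler, Guo and Polyanskiy \cite{BGP24} studied this question for the random $d$-uniform hypergraph with hyperedge probability $p=n^{-d+1+\delta}$. They showed that the critical exponent is $2/5$ for $d=3$ and confined it to an interval for $d\ge4$. Bresler, Guo, Polyanskiy and Yao \cite{BGPY25} then proved that for every $d\ge 3$ the critical exponent is
\[
\delta_d^*=\min\Big\{\frac{2d-4}{2d-1},\ \frac{d-1}{d+1}\Big\}.
\]
This locates the transition up to a factor $n^{o(1)}$ in $p$. For $d\ge6$ it does not decide whether recovery is possible at any $p=\Theta(n^{-d+1+\delta^*_d})$. The results on noisy projections \cite{GLX25} and on hyperedges of several sizes \cite{MG26} also concern exponents.

At $\delta=\frac{d-1}{d+1}$ a typical edge of the projection lies in one true clique and a bounded number of false ones. The task then resembles finding a perfect matching planted in a sparse $K$-uniform hypergraph, where $K=\binom d2$. When the false hyperedges are independent, that problem was analysed by the cavity method in \cite{ATSZ22}. Villani and Yang \cite{VY26} placed its critical noise degree between two different constants, both of the form $e^{K-1}-\frac12+o_K(1)$. These results do not apply to projections, where the false cliques are a deterministic function of the true ones.

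In this paper we find the limiting probability of exact recovery at the critical exponent for every $d\ge3$, including the exact location of its jump.

\subsection{Problem Formulation}

Fix $d\ge3$. The random hypergraph $\cH$ contains each $d$-subset of $[n]$ independently with probability $p$. Let $\partial h$ be the set of pairs inside a $d$-set $h$. The projection of a hypergraph $H$ is the graph $\proj(H)=\bigcup_{h\in H}\partial h$. The optimal probability of exact recovery is
\[
P^*_n=\max_{\mathcal A}\ \Pr\big(\mathcal A(\proj(\cH))=\cH\big).
\]
It is attained by the maximum a posteriori (MAP) rule, which returns a preimage with the fewest hyperedges \cite{BGP24}. Throughout,
\[
K=\binom d2,\qquad k=K-1,\qquad \kappa=\binom{n-2}{d-2}^{-1/k},\qquad N=\binom nd\kappa^K=\frac1K\binom n2\kappa .
\]
For $d\ge5$ we write $p=c\kappa^K$ with a constant $c>0$. This is the regime $\delta=\frac{d-1}{d+1}$. The projection has edge density about $c\kappa\asymp n^{-2/(d+1)}$, and $\E|\cH|=cN$.

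\subsection{Results}

We first define the critical constant. Let $M\ge0$ be a random variable with finite mean, let $M_1,M_2,\dots$ be independent copies, and put $r=M_1\cdots M_k$. Define the compound Poisson variable $\sB_cM$ and the number $L_c(M)$ by
\begin{equation}\label{eq:B}
\E e^{-z\sB_cM}=\exp\Big(-\E\big[r(1-e^{-cz/r})\big]\Big),\qquad
L_c(M)=\E\log\Big(1+\frac{M_1\cdots M_K}{c}\Big).
\end{equation}
The event $r=0$ contributes zero. We call $M$ a \emph{fixed point} of $\sB_c$ if $\sB_cM$ has the law of $M$.

\begin{lemma}[The critical constant]\label{lem:constant}
Let $d\ge5$. The iterates of $\sB_c$ started from the constant $c$ converge in law to a fixed point $\bar M^{(c)}$. The function
\[
\Phi_d(c)=kc(\log c-1)+\int_c^\infty\big(k\log u-L_u(\bar M^{(u)})\big)\,du
\]
is finite and strictly increasing on $[2.7,\infty)$, and has a unique zero $c_d^*$ there. Moreover $2.716<c_d^*\le e$, and $(c_d^*)^k=e^k-\frac12+o(1)$ as $d\to\infty$.
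\end{lemma}

The lemma is proved in Appendix~\ref{app:constant}. The following three theorems are summarized in Table~\ref{tab}.

\begin{theorem}\label{thm:large}
Let $d\ge6$ and $p=c\kappa^K$. Then $P_n^*\to1$ if $c<c_d^*$, and $P_n^*\to0$ if $c>c_d^*$.
\end{theorem}

\begin{theorem}\label{thm:five}
Let $d=5$ and $p=c\kappa^K$. Then $P_n^*\to\exp(-3c^9/4)$ if $c<c_5^*$, and $P_n^*\to0$ if $c>c_5^*$.
\end{theorem}

\begin{theorem}\label{thm:small}
Fix $a>0$. If $d=3$ and $p=an^{-8/5}$, then $P_n^*\to\exp(-a^5/4)$. If $d=4$ and $p=an^{-17/7}$, then $P_n^*\to\exp(-a^7/768)$.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$d$ & $\delta_d^*$ in \cite{BGP24} & $\delta_d^*$ in \cite{BGPY25} & $\lim P_n^*$ at $\delta=\delta_d^*$ (this paper)\\\hline
$3$ & $2/5$ & $2/5$ & $\exp(-a^5/4)$\\
$4$ & $[1/2,4/7]$ & $4/7$ & $\exp(-a^7/768)$\\
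$5$ & $[1/2,2/3]$ & $2/3$ & $\exp(-3c^9/4)\,\ind{c<c_5^*}$\\
$\ge6$ & $[\frac{d-3}d,\frac{d^2-d-2}{d^2-d+2}]$ & $\frac{d-1}{d+1}$ & $\ind{c<c_d^*}$\\\hline
\end{tabular}
\caption{Exact recovery from the projection. The single point $c=c_d^*$ is excluded.}\label{tab}
\end{table}

In Theorem~\ref{thm:small} the MAP rule runs in polynomial time with high probability, because $\delta<\frac{d-1}{d+1}$ \cite{BGP24}. For $d\ge5$ we make no claim about running time.

The jump comes from a transition in the conditional entropy. The next theorem answers, in this regime, the question of \cite{BGP24} on how much entropy the projection loses.

\begin{theorem}\label{thm:entropy}
Let $d\ge5$ and $p=c\kappa^K$.
\begin{enumerate}
\item[(a)] $\Ent(\cH\mid\proj(\cH))/N$ tends to $0$ if $c\le c_d^*$, and to $\Phi_d(c)>0$ if $c>c_d^*$.
\item[(b)] If $c<c_d^*$, some estimator $\widehat\cH$ based on $\proj(\cH)$ has $|\widehat\cH\triangle\cH|=o(N)$ with high probability.
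\item[(c)] If $c>c_d^*$, there is $\gamma>0$ such that every estimator has $|\widehat\cH\triangle\cH|\ge\gamma N$ with high probability.
\end{enumerate}
\end{theorem}

\subsubsection{Application to the Similarity Matrix}

The \emph{similarity matrix} records how many hyperedges contain each pair. Its critical exponent is $\frac{d-1}{d+1}$ \cite{BGPY25}. Our proofs give the constant.

\begin{corollary}\label{cor:sim}
Let $d\ge5$ and $p=c\kappa^K$, and suppose that the similarity matrix is observed. Then Theorem~\ref{thm:entropy} still holds, and the optimal probability of exact recovery tends to $1$ if $c<c_d^*$ and to $0$ if $c>c_d^*$.
\end{corollary}

\subsection{Notation}

Logarithms are natural, $\Ent$ is Shannon entropy and $I$ is mutual information. We abbreviate ``with probability $1-o(1)$'' to w.h.p., and $o_P(1)$ is a term tending to zero in probability. A graph is identified with its edge set and with the indicator vector of that set. A family of $d$-sets is \emph{2-connected} if it is connected under the relation of sharing a pair \cite{BGP24}.

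For nonnegative variables with finite means, $M\preceq M'$ means $\E\min(M,y)\le\E\min(M',y)$ for all $y>0$. Equivalently, $\E\varphi(M)\le\E\varphi(M')$ for all concave nondecreasing $\varphi$. This order is preserved by products of independent variables, and a $\preceq$-decreasing sequence converges in law.

A random integer vector $U$ of dimension $n^{O(1)}$ can be encoded as a list of $\|U\|_1$ signed coordinates. Hence
\begin{equation}\label{eq:code}
\Ent(U)=O\big((1+\E\|U\|_1)\log n\big).
\end{equation}

\section{Main Ideas}\label{sec:ideas}

We first compute the conditional entropy, which decides whether $\cH$ can be found up to $o(N)$ errors. We then show that preimages within distance $o(N)$ of $\cH$ differ from it in only one specific way. This section states the lemmas and derives the theorems from them.

\subsection{The Entropy Is an Integral Over Fixed Points}

Let $d\ge5$. We replace $\cH$ by independent variables $X_h\sim\Poi(c\kappa^K)$ and observe $AX=\sum_hX_h\,\partial h$. The two models can be coupled so that $\E\|X-\mathbf 1_{\cH}\|_1=O(n^dp^2)=o(1)$. The multiplicities carry little information, since $\sum_e\Ent\big(((AX)_e-1)_+\big)=O(n^2\kappa^2\log n)=o(N)$. So the conditional entropies in the two models, with or without multiplicities, agree up to $o(N)$.

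The derivative of $\Ent(X\mid AX)$ in $c$ is governed by the posterior odds against a true hyperedge. We show that these odds factor over its $K$ pairs, and that the factors are asymptotically independent copies of a fixed point of $\sB_c$. The fixed-point equation is a form of the cavity equation of \cite{ATSZ22}. Call $(M^{(c)})_{c>0}$ a \emph{branch} if each $M^{(c)}$ is a fixed point of $\sB_c$, and $c\mapsto M^{(c)}$ is $\preceq$-nondecreasing and right-continuous in law.

\begin{lemma}\label{lem:integral}
Let $d\ge5$. Every sequence $n\to\infty$ has a subsequence for which there is a branch such that, for all $c>0$,
\[
\frac1N\Ent(X\mid AX)\to F(c)=\int_0^cL_u(M^{(u)})\,du,\qquad F(c)\ge kc(\log c-1).
\]
If $M^{(c)}=\bar M^{(c)}$ in law for almost every large $c$, then $F(c)-kc(\log c-1)\to0$ as $c\to\infty$ through the rationals.
\end{lemma}

The proof is in Section~\ref{sec:cavity}.

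\subsection{Only Two Fixed Points Occur}

The operator $\sB_c$ may have fixed points other than $0$ and $\bar M^{(c)}$. In Section~\ref{sec:fixed} we show that the monotonicity of a branch forces linear stability at almost every $c$. The linearized operator is symmetric for a suitable inner product, so stability gives variance bounds, and these exclude the other fixed points.

\begin{lemma}\label{lem:two}
Let $d\ge5$. For every branch and almost every $c\ge2.7$, the law of $M^{(c)}$ is that of $0$ or of $\bar M^{(c)}$.
\end{lemma}

A balance of areas now locates the jump, as in the Maxwell construction of coding theory \cite{MMU08}.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(a)]
Take the subsequence and the branch of Lemma~\ref{lem:integral}, and let $c_1=\inf\{c:M^{(c)}\not\equiv0\}$. Then $F=0$ on $[0,c_1]$, and the lower bound on $F$ gives $c_1\le e$. Put $c_2=\max(c_1,2.7)$. By Lemma~\ref{lem:two}, $F'(c)=L_c(\bar M^{(c)})=\Phi_d'(c)$ for almost every $c>c_2$. So $F-\Phi_d$ is constant on $[c_2,\infty)$, and letting $c\to\infty$ shows that the constant is zero.

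Since $F\ge0>\Phi_d(2.7)$, we have $c_2=c_1>2.7$. Thus $\Phi_d(c_1)=F(c_1)=0$, and $c_d^*=c_1\le e$. The limit $F$ therefore does not depend on the subsequence.
\end{proof}

Parts (b) and (c) are deduced from (a) in Appendix~\ref{app:recovery}.

\subsection{From Almost Exact Recovery to Exact Recovery}

\begin{definition}
An \emph{exchange} for $H$ is a pair $(T,T')$ of families of $d$-sets such that $\emptyset\ne T\subseteq H$, $T'\cap H=\emptyset$, $|T'|\le|T|$, the family $T\cup T'$ is 2-connected, and $\proj((H\setminus T)\cup T')=\proj(H)$. Its \emph{size} is $|T|$. A \emph{flip} is an exchange $(\{h\},\{h'\})$ with $|h\cap h'|=d-1$.
\end{definition}

Flips arise from the ambiguous graph found in \cite{BGP24}. The next three lemmas are proved in Section~\ref{sec:exchange}. The first is the counterpart for projections of the isolation property in \cite{VY26}. The second adds the case of equality to the result of \cite{BGPY25} that no ambiguous graph appears below the exponent $\frac{2d-4}{2d-1}$.

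\begin{lemma}\label{lem:medium}
Let $d\ge5$ and $p=c\kappa^K$. There is a constant $m_0$ such that, for every sequence $m_n=o(N)$, w.h.p.\ $\cH$ has no exchange with size in $[m_0,m_n]$.
\end{lemma}

\begin{lemma}\label{lem:bounded}
At the densities of Theorems~\ref{thm:large}--\ref{thm:small} and for every fixed $m_0$, w.h.p.\ every exchange of size at most $m_0$ is a flip.
\end{lemma}

\begin{lemma}\label{lem:flips}
At the same densities, the number $\xi$ of flips converges in law to $\Poi(\mu)$. Here $\mu$ equals $a^5/2$, $a^7/384$, $3c^9/2$ and $0$ for $d=3$, $d=4$, $d=5$ and $d\ge6$, respectively. W.h.p., performing the subsets of the flips gives $2^\xi$ distinct preimages of $\proj(\cH)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:large}--\ref{thm:small} and Corollary~\ref{cor:sim}]
The case $c>c_d^*$ follows from Theorem~\ref{thm:entropy}(c), which we prove for the similarity matrix as well. In the remaining cases, sample $\cH'$ from the posterior given $\proj(\cH)$. Then $\cH'$ has the same law and the same projection as $\cH$.

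Consider the 2-connected components of $\cH\triangle\cH'$. Different components share no pair, so switching a single component in either hypergraph preserves the projection. Each component is therefore an exchange for $\cH$ or for $\cH'$, according to which of its two sides is larger.

For $d\ge5$, both hypergraphs are w.h.p.\ within $o(N)$ of the estimator in Theorem~\ref{thm:entropy}(b). Lemma~\ref{lem:medium} then bounds the size of the components. For $d=3,4$ we use a result of \cite{BGP24} instead: if $p\le n^{-d+1+\delta}$ with fixed $\delta<\frac{d-1}{d+1}$, then w.h.p.\ every 2-connected family of $d$-cliques of $\proj(\cH)$ has size $O(1)$. In both cases Lemma~\ref{lem:bounded} shows that w.h.p.\ all components are flips.

Thus the $2^\xi$ preimages of Lemma~\ref{lem:flips} carry posterior mass $1-o_P(1)$. They have equal sizes, hence equal masses. It follows that $P_n^*=\E2^{-\xi}+o(1)\to e^{-\mu/2}$.

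If $\cH'$ is sampled given the similarity matrix, the same argument shows that w.h.p.\ all components are flips. A flip changes the similarity matrix, so $\cH'=\cH$ w.h.p.
\end{proof}

\section{The Fixed-Point Equation Holds in the Limit}\label{sec:cavity}

In this section we prove Lemma~\ref{lem:integral}. Fix $\varepsilon\in(0,1)$, add independent noise $Z_e\sim\Poi(\varepsilon\kappa)$ on each pair, and let $P$ be the mass function of $Y=AX+Z$. For a graph $G$ define
\[
\Lambda_G(y)=\frac{P(y+G)}{\kappa^{|G|}P(y)}.
\]
These ratios telescope: $\Lambda_{G+G'}(y)=\Lambda_G(y)\Lambda_{G'}(y+G)$.

\subsection{Basic Estimates}

We have $n\asymp\kappa^{-(d+1)/2}$ and $N\asymp\kappa^{-d}$, and for $2\le j\le d$,
\begin{equation}\label{eq:step}
n^{d-j}\kappa^{K-\binom j2}\asymp\kappa^{(j-2)(d-j)/2}.
\end{equation}
Fix a graph $G$. The numbers of hyperedges meeting $V(G)$ in exactly a given $j$-set are independent Poisson variables. For $j\ge2$ their means are $O(\kappa^{\binom j2})$ by \eqref{eq:step}. Expanding in these variables gives, for fixed integers $a_g\ge1$,
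\begin{equation}\label{eq:mom}
\E\prod_{g\in G}Y_g^{a_g}=O(\kappa^{|G|}).
\end{equation}
Size-biasing the Poisson summands of $Y_e$ gives
\begin{equation}\label{eq:rec}
(y_e+1)P(y+e)=\varepsilon\kappa P(y)+c\kappa^K\sum_{h\supset e}P\big(y-(\partial h-e)\big).
\end{equation}
The first term on the right yields the lower bound below. Applying that bound to the second term yields the upper bound:
\[
\frac{\varepsilon}{y_e+1}\le\Lambda_e(y)\le\varepsilon+c\varepsilon^{-k}\sum_{h\supset e}\prod_{g\in\partial h-e}y_g .
\]
Expand a power of the upper bound at $y=Y+G$ and choose the sets $h$ one at a time. A set with $j\ge2$ vertices in $e\cup V(G)$ or in earlier sets has $O(n^{d-j})$ choices and brings at least $K-\binom j2$ new pairs. By \eqref{eq:step}, \eqref{eq:mom} and telescoping, every positive and negative moment of $\Lambda_G(Y)$ is bounded in $n$. This supplies all the uniform integrability used below.

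We need two more facts, which hold also when the noise level varies between pairs. Let $Y'$ be $Y$ plus an independent vector, with ratios $\Lambda'_G$. The convolution formula gives $\Lambda'_G(Y')\ge\E[\Lambda_G(Y)\mid Y']$, so
\begin{equation}\label{eq:mono}
\Lambda_G(Y)\preceq\Lambda'_G(Y').
\end{equation}
If $\Poi(s)\cdot G$ is one of the independent summands of $Y$, then differentiating the Poisson weights gives
\begin{equation}\label{eq:deriv}
\partial_s\Ent(Y)=-\E\log\big(\kappa^{|G|}\Lambda_G(Y)\big).
\end{equation}

\subsection{Factorization of the Ratios}

Call a graph \emph{admissible} if each subgraph with $m\ge2$ edges and $v$ vertices has $m-1<\frac{d+1}2(v-2)$. Equivalently, $n^{v-2}\kappa^{m-1}\to\infty$. Graphs with two edges and proper subgraphs of a $d$-clique are admissible.

The graph $(\partial h\cup\partial h')-e$ with $h\cap h'=e$ is also admissible. To see this, split a subgraph into nonempty parts in $h$ and in $h'$, with $m_i$ edges on $v_i$ vertices. If both parts contain both ends of $e$, then $m_i\le\frac{d+1}2(v_i-2)$ and $v=v_1+v_2-2$. Otherwise $m_i-1\le\frac{d+1}2(v_i-2)$ and $v\ge v_1+v_2-1$. In either case we add the two inequalities.

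\begin{lemma}\label{lem:factor}
Let $G$ be a fixed admissible graph and $g\in G$. Then $\Lambda_g(Y+G-g)=\Lambda_g(Y)+o_P(1)$. Consequently $\Lambda_G(Y)=\prod_{g\in G}\Lambda_g(Y)+o_P(1)$.
\end{lemma}

\begin{proof}
By symmetry we may replace $G-g$ by an independent uniformly random copy $B$ that fixes the two ends of $g$. The likelihood ratio of $Z+B$ to $Z$ is $\E_B\prod_{e\in B}Z_e/(\varepsilon\kappa)$. Its second moment is $\E(1+1/(\varepsilon\kappa))^{|B\cap B'|}$, where $B'$ is an independent copy of $B$. An intersection that together with $g$ has $m\ge2$ edges on $v$ vertices contributes $O(n^{2-v}\kappa^{1-m})=o(1)$. So the laws of $Z+B$ and $Z$ are at total variation distance $o(1)$.

Let $P_i$ be the law of $(Y_e)_{e\ne g}$ given $Y_g=i$. Let $\zeta$ be a fair bit, draw $\tilde Y$ from $P_\zeta$, and put $\pi(y)=\Pr(\zeta=1\mid\tilde Y=y)$. Since $B$ is independent of $(\zeta,\tilde Y)$,
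\[
\E\big(\zeta-\pi(\tilde Y+B)\big)^2=\E\big(\zeta-\pi(\tilde Y)\big)^2+\E\big(\pi(\tilde Y)-\pi(\tilde Y+B)\big)^2 .
\]
The first two expectations differ by $o(1)$ by the total variation bound, so the last one is $o(1)$. On $\{y_g=0\}$ we have $\Lambda_g=(c+\varepsilon)\pi/(1-\pi)$. Since $\Lambda_g(Y)$ is tight, the first claim follows. The second follows by telescoping.
\end{proof}

\begin{lemma}\label{lem:close}
Let $e\in\partial h$ and $G=\partial h-e$. Then $\Lambda_e(Y+G)=\Lambda_e(Y)+c/\Lambda_G(Y)+o_P(1)$. Consequently $\Lambda_{\partial h}(Y)=c+\prod_{g\in\partial h}\Lambda_g(Y)+o_P(1)$.
\end{lemma}

\begin{proof}
Write $G'=\partial h'-e$. For $y_e=0$, equation \eqref{eq:rec} reads
\[
\Lambda_e(y)=\varepsilon+c\sum_{h'\supset e}\frac{\ind{y\ge G'}}{\Lambda_{G'}(y-G')}.
\]
Compare $y=Y+G$ with $y=Y$. The term $h'=h$ contributes $c/\Lambda_G(Y)$ in the first case, and w.h.p.\ nothing in the second. The terms with $3\le|h\cap h'|<d$ all vanish w.h.p.\ in both cases, by \eqref{eq:step} and \eqref{eq:mom}.

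For $h\cap h'=e$ the two indicators agree. There are at most $\kappa^{-k}$ such $h'$, and $P(y+G')=\kappa^k\Lambda_{G'}(y)P(y)$. So the absolute differences of these terms, each truncated at $1$, have expected sum at most
\[
\E\Big[\Lambda_{G'}(Y)\min\big\{1,|\Lambda_{G'}(Y+G)^{-1}-\Lambda_{G'}(Y)^{-1}|\big\}\Big].
\]
This is $o(1)$ by Lemma~\ref{lem:factor}, applied to $G+G'$, $G$ and $G'$.
\end{proof}

\subsection{Independence of the Ratios}

The pairs of a hyperedge share vertices, so the independence of their ratios needs proof. We show that $o(N)$ bits of side information do not change the posterior of the noise. This is a variant of the pinning lemma \cite{Mon08}. We combine it with the following Poisson version of Marton's transport inequality \cite{Mar86}, proved in Appendix~\ref{app:transport}.

\begin{lemma}\label{lem:transport}
Let $\Xi$ be a finite vector of independent Poisson variables with means at most $1$ and total mean $O(N)$. For every event $\mathcal D$ of positive probability and every $\theta\in(0,1]$, one can couple $\Xi$ with a vector $\Xi'$ distributed as $\Xi$ given $\mathcal D$ so that $\E\|\Xi-\Xi'\|_1\le O(\theta N)+\theta^{-1}\log(1/\Pr(\mathcal D))$.
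\end{lemma}

Let $\Psi_n(c,\varepsilon)=\E\log\Lambda_e(Y)$, which is nondecreasing in $\varepsilon$ by \eqref{eq:mono}. By Helly's theorem, pass to a subsequence along which $\Psi_n(c,\cdot)$ converges pointwise for every rational $c>0$. Let $\mathcal E\subset(0,1)$ be a countable dense set at whose points all these limits are continuous. Pass to a further subsequence along which $\Lambda_e(Y)$ converges in law, to $M^{(c,\varepsilon)}$ say, for all rational $c$ and all $\varepsilon\in\mathcal E$. The next two lemmas concern such $c$ and $\varepsilon$.

Put $x_g(y)=\min\{1,\varepsilon/\Lambda_g(y)\}$. On $\{Y_g=1\}$ we have $\Pr(Z_g=1\mid Y)=x_g(Y-g)$.

\begin{lemma}\label{lem:advice}
If $U$ is jointly distributed with $(X,Z)$ and $\Ent(U)=o(N)$, then
\[
\sum_g\E\Big[\ind{Y_g=1}\big(\Pr(Z_g=1\mid Y,U)-x_g(Y-g)\big)^2\Big]=o(N).
\]
\end{lemma}

\begin{proof}
Obtain $Z^\circ$ by keeping each unit of $Z$ independently with probability $\eta$. Its coordinates are independent, so subadditivity of entropy gives
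\[
\sum_gI(Z_g^\circ;U\mid Y)\le\Ent(U)+\sum_g\Ent(Z^\circ_g\mid Y)-\Ent(Z^\circ\mid Y)=\Ent(U)+I(Z^\circ;Y)-\sum_gI(Z_g^\circ;Y).
\]
By \eqref{eq:deriv} and \eqref{eq:mono},
\begin{align*}
I(Z^\circ;Y)&=\Ent(Y)-\Ent(Y-Z^\circ)\le-\tbinom n2\eta\varepsilon\kappa\big(\log\kappa+\Psi_n(c,(1-\eta)\varepsilon)\big),\\
I(Z_g^\circ;Y)&=\Ent(Y)-\Ent(Y-Z_g^\circ g)\ge-\eta\varepsilon\kappa\big(\log\kappa+\Psi_n(c,\varepsilon)\big).
\end{align*}
For $a,b\in[0,1]$, the relative entropy between Bernoulli laws with means $\eta a$ and $\eta b$ is at least $\eta(a-b)^2/2$. The sum in the lemma is therefore at most
\[
2\Ent(U)/\eta+2K\varepsilon N\big(\Psi_n(c,\varepsilon)-\Psi_n(c,(1-\eta)\varepsilon)\big).
\]
Divide by $N$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:indep}
The vector $(\Lambda_g(Y))_{g\in\partial[d]}$ converges in law to $K$ independent copies of $M^{(c,\varepsilon)}$.
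\end{lemma}

\begin{proof}
By symmetry it suffices to show that $x_{12}(Y)$ is asymptotically independent of the other $k$ coordinates. Let $f$ and $b$ be continuous functions on $[0,1]$ and $[0,1]^k$. Put $\Xi=(X,Z)$. Let $V(\Xi)$ list the values $x_{iv}(Y)$ for $3\le i\le d$ and $v\ne i$, rounded to multiples of $1/n$. Then $\Ent(V)=O(n\log n)$.

Draw a value $s$ from the law of $V$, independently of $\Xi$. Apply Lemma~\ref{lem:transport} to $\{V=s\}$ with $\theta=\sqrt{n\log n/N}$. We obtain a copy $\Xi'$ of $\Xi$ such that $V(\Xi')$ is independent of $\Xi$ and $U=\Xi'-\Xi$ has $\E\|U\|_1=O(\sqrt{nN\log n})$. Since $N\asymp n^{2d/(d+1)}$, \eqref{eq:code} gives $\Ent(U)=o(N)$.

The pairs $(Y,U)$ and $(Y',U)$ determine each other. The event $\{Y_g=Y'_g,\ Z_g=Z'_g\}$ is determined by $U$, and in expectation it fails for $o(N)$ pairs $g$. On this event $\Pr(Z_g=1\mid Y,U)=\Pr(Z'_g=1\mid Y',U)$. Applying Lemma~\ref{lem:advice} to $\Xi$ and to $\Xi'$ gives
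\begin{equation}\label{eq:Gamma}
\sum_g\E|\Gamma_g(\Xi)-\Gamma_g(\Xi')|=o(N),\qquad\text{where }\Gamma_g(\Xi)=\ind{Y_g=Z_g=1}f(x_g(Y-g)).
\end{equation}

Let $g=\{u,v\}$, with $u<v$, be disjoint from $\{3,\dots,d\}$. Let $b_g(V)$ be $b$ evaluated on the other pairs of $\{u,v,3,\dots,d\}$, with $u,v$ in the roles of $1,2$. Size-biasing $Z_g$, and using Lemma~\ref{lem:factor} for graphs with two edges, we get
\begin{align*}
\E[\Gamma_g(\Xi')b_g(V(\Xi'))]&=\varepsilon\kappa\big(\E[f(x_{12}(Y))b_{12}(V(\Xi))]+o(1)\big),\\
\E[\Gamma_g(\Xi)b_g(V(\Xi'))]&=\varepsilon\kappa\big(\E f(x_{12}(Y))\cdot\E b_{12}(V(\Xi))+o(1)\big).
\end{align*}
The second line uses the independence of $V(\Xi')$ and $\Xi$. Sum over $g$ and use \eqref{eq:Gamma} with $N\asymp n^2\kappa$. The two expressions in parentheses differ by $o(1)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:integral}}

\paragraph{Step 1: The branch.}
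Let $G=\partial h-e$. Multiply \eqref{eq:rec} by $e^{-z\Lambda_e(y)}/\kappa$ and sum over all $y$ with $y_e=0$. This gives
\[
\E\big[\Lambda_e(Y)e^{-z\Lambda_e(Y)}\big]=\varepsilon\,\E e^{-z\Lambda_e(Y)}+c\,\E e^{-z\Lambda_e(Y+G)}+o(1).
\]
By Lemmas~\ref{lem:factor}, \ref{lem:close} and \ref{lem:indep}, the limit $M=M^{(c,\varepsilon)}\ge\varepsilon$ satisfies $\E[Me^{-zM}]=(\varepsilon+c\,\E e^{-cz/r})\E e^{-zM}$. Integrating in $z$ shows that $M=\varepsilon+\sB_cM$ in law.

By \eqref{eq:mono}, $M^{(c,\varepsilon)}$ is $\preceq$-nondecreasing in both parameters. For real $c>0$, let $M^{(c)}$ be the limit of $M^{(c',\varepsilon)}$ as $c'$ decreases to $c$ through rationals $c'>c$ and $\varepsilon\downarrow0$ in $\mathcal E$. The exponent in \eqref{eq:B} is continuous under convergence in law, so $(M^{(c)})$ is a branch.

\paragraph{Step 2: The integral.}
Let $F_n(c,\varepsilon)=\Ent(X,Z\mid Y)/N=(\Ent(X)+\Ent(Z)-\Ent(Y))/N$. Put $\phi(x)=x\log(e/x)$, so that $\Ent(\Poi(x))=\phi(x)+O(x^2)$ for small $x$. By \eqref{eq:deriv},
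\[
F_n(c,\varepsilon)=\int_0^c\big(\E_u\log\Lambda_{\partial h}(Y)-\log u\big)\,du+o(1),
\]
where $\E_u$ refers to the model with parameter $u$. The first term of the integrand is bounded and nondecreasing in $u$. At rational $u$ the integrand converges to $L_u(M^{(u,\varepsilon)})$ by Lemmas~\ref{lem:close} and \ref{lem:indep}. Also, for fixed $c$,
\[
0\le F_n(c,\varepsilon)-\frac1N\Ent(X\mid AX)=\frac1N\Ent(Z\mid Y)\le\frac1N\sum_g\Ent(Z_g\mid Y_g)=O(\phi(\varepsilon)),
\]
because $Z_g$ given $Y_g$ is binomial with success probability $\varepsilon/(c+\varepsilon)$. Let $n\to\infty$ and then $\varepsilon\downarrow0$. Dominated convergence gives the formula for $F$.

\paragraph{Step 3: The two bounds.}
Let $D_n=(\sum_g\Ent(Y_g)-\Ent(Y))/N\ge0$. The terms in $\log\kappa$ cancel, and
\[
F_n(c,\varepsilon)=D_n+\phi(c)+K\phi(\varepsilon)-K\phi(c+\varepsilon)+o(1).
\]
Letting $\varepsilon\downarrow0$ gives $F(c)\ge-k\phi(c)=kc(\log c-1)$.

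By the chain rule, $ND_n\le\binom n2I(Y_g;(Y_e)_{e\ne g})$. With $P_0,P_1$ as in Lemma~\ref{lem:factor}, this mutual information is at most $\Ent(Y_g\ind{Y_g\ge2})+\Pr(Y_g=1)\chi^2(P_1\|P_0)$. The first term is $o(\kappa)$, and $dP_1/dP_0=\Lambda_g/(c+\varepsilon)$. So for rational $c$,
\[
\limsup_nD_n\le\frac{K\,\Var M^{(c,\varepsilon)}}{c+\varepsilon}\le Kc\,\big(\E[1/M^{(c,\varepsilon)}]\big)^k,
\]
where we used $\Var\,\sB_cM=c^2\E[1/r]$.

Now let $c$ be large and choose $\varepsilon\in\mathcal E\cap(c^{-2},c^{-1})$. By hypothesis $M^{(c,\varepsilon)}\succeq\bar M^{(c')}$ for some $c'\in(c-1,c)$. Extend $1/x$ from $[\varepsilon,\infty)$ to $[0,\infty)$ by its tangent at $\varepsilon$. The extension is convex and decreasing, so the tail bound \eqref{eq:tail} of Appendix~\ref{app:constant} gives
\[
\E[1/M^{(c,\varepsilon)}]\le\frac1{0.8c'}+\frac2\varepsilon\Pr\big(\bar M^{(c')}<0.8c'\big)=O(1/c).
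\]
Hence $F(c)\le kc(\log c-1)+O(c^{1-k})+O(c^{-1}\log c)$. \qed

\section{Classification of the Fixed Points on a Branch}\label{sec:fixed}

In this section we prove Lemma~\ref{lem:two}. The hypothesis $d\ge5$ enters as $k\ge9$.

\subsection{Comparison Inequalities}

For any $r\ge0$ with finite mean, let $\sS(r)$ be the variable whose Laplace transform is given in \eqref{eq:B}. Thus $\sB_cM=\sS(M_1\cdots M_k)$. Given $M$ and $M'$, write $w_{M,M'}(y)=\E\min(M',y)-\E\min(M,y)$. Let $r,r'$ be the corresponding products of $k$ copies. Let $S_\tau=\sS(r_\tau)$, where $r_\tau$ is $r'$ with probability $\tau$ and $r$ otherwise. Let $\sigma_j$ be a product of $j-1$ copies of $M'$ and $k-j$ copies of $M$, independent of $S_\tau$.

\begin{lemma}\label{lem:compare}
The map $\sS$, and hence $\sB_c$, preserves $\preceq$. If $M\preceq M'$, then for every measurable $f\ge0$ on $(0,\infty)$,
\begin{equation}\label{eq:interp}
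\int f\,w_{\sB_cM,\sB_cM'}\,dy=\int Q_f\,w_{M,M'}\,dy,\qquad
Q_f(y)=\sum_{j=1}^k\int_0^1\E\Big[\frac{c^2}{\sigma_jy^3}f\Big(S_\tau+\frac c{\sigma_jy}\Big);\ \sigma_j>0\Big]d\tau.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat continuous $f\ge0$ with compact support in $(0,\infty)$. Let $\varphi(x)=\int\min(x,y)f(y)\,dy$. For any two laws of $r$ and $r'$, differentiating in the L\'evy measure gives
\[
\partial_\tau\E\varphi(S_\tau)=\E g_\tau(r')-\E g_\tau(r),\qquad g_\tau(x)=x\,\E[\varphi(S_\tau+c/x)-\varphi(S_\tau)].
\]
The function $g_\tau$ is bounded, tends to $0$ at $0$, and has $-g_\tau''(x)=c^2x^{-3}\E f(S_\tau+c/x)\ge0$. It is therefore concave and nondecreasing, which proves the first claim. For \eqref{eq:interp}, replace the factors of $r$ by those of $r'$ one at a time. At step $j$ apply the identity $\E\chi(M')-\E\chi(M)=\int(-\chi'')w_{M,M'}$ to $\chi(y)=g_\tau(\sigma_jy)$.
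\end{proof}

Suppose that $\E\min(r,b)\ge ab$ with $0<a\le1$. Then $r\succeq b\cdot\mathrm{Bernoulli}(a)$, so $\sS(r)\succeq(c/b)\Poi(ab)$. The Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr(\sS(r)<\theta c)\le\exp\big(-b(a-\theta)^2/(2a)\big)\qquad(0<\theta<a).
\end{equation}
For $i\ge1$ we have $\frac1i\le\frac1{i+1}+\frac3{(i+1)(i+2)}$. So a $\Poi(\mu)$ variable $\Pi$ has $\E[1/\Pi;\Pi>0]\le(1+3/\mu)/\mu$. Let $S_1,\dots,S_j\succeq(c/b)\Poi(ab)$ be independent, and let $\psi$ be convex and nonincreasing with $0\le\psi(x)\le\min(\psi_0,\psi_1/x)$. Then
\begin{equation}\label{eq:inverse}
\E\psi(S_1\cdots S_j)\le j\psi_0e^{-ab}+\psi_1\Big(\frac{1+3/(ab)}{ac}\Big)^j.
\end{equation}

\subsection{Monotonicity Forces Stability}

Let $M$ be a fixed point. Let $J=c/r$ be independent of $M$, and let $J'$ be an independent copy of $J$. In all expectations, terms with $J=\infty$ or $J'=\infty$ count as zero. The L\'evy measure of $M$ is $cx^{-1}\Pr(J\in dx)$. Size-biasing and the Poisson Poincar\'e inequality \cite[Chapter 18]{LP17} give
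\begin{equation}\label{eq:bias}
\E[M\varphi(M)]=c\,\E\varphi(M+J),\qquad \Var\,\varphi(M)\le c\,\E\frac{(\varphi(M+J)-\varphi(M))^2}{J}.
\end{equation}
Put $u=M/(M+J)$ and $t=\E u$.

\begin{lemma}\label{lem:stable}
For every branch and almost every $c$ with $M=M^{(c)}\not\equiv0$,
\begin{equation}\label{eq:stable}
\E[u(1-u)]\le\frac{2t}k,\qquad \E\,\Var(u\mid J)\le\frac{4t}{3k^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell(c)=\log c+L_c(M^{(c)})$ is nondecreasing. Fix $c$ at which it has a finite derivative.

\paragraph{Step 1: A symmetric operator.}
Let $\sigma$ be a product of $k-1$ copies of $M$. For positive measures $\nu,\nu'$ on $(0,\infty)$ define
\[
\int f\,d(\sA\nu)=\int\E f(M+x)\,\nu(dx),\qquad
\int f\,d(\sC\nu)=k\int\E\Big[\frac{c^2}{\sigma y^3}f\Big(\frac c{\sigma y}\Big);\ \sigma>0\Big]\nu(dy),
\]
\[
\sT=\sC\sA,\qquad \langle\nu,\nu'\rangle=\iint\E\frac2{(M+x+x')^3}\,\nu(dx)\nu'(dx').
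\]
This form satisfies the Cauchy--Schwarz inequality, because $2s^{-3}=\int_0^\infty z^2e^{-zs}dz$. The operator $\sT$ is symmetric for it: with $M_1,M_2,\sigma$ independent,
\[
\langle\nu',\sT\nu\rangle=2kc^2\iint\E\frac{\sigma^2}{(\sigma(M_1+x)(M_2+x')+c)^3}\,\nu(dx)\nu'(dx').
\]
Let $\nu_0(dx)=c\,\Pr(J<x)\,dx$. By \eqref{eq:bias}, $\sA\nu_0$ has density $\E[M;M<y]$, and
\begin{equation}\label{eq:nu0}
\langle\nu_0,\nu\rangle=c\int\E(y+J)^{-2}\,(\sA\nu)(dy),\qquad \langle\nu_0,\nu_0\rangle=c^2\,\E\frac1{M+J+J'}=ct .
\end{equation}
Substituting $y=M/s$ in the definition of $\sC\sA\nu_0$ gives $\sT\nu_0=k\nu_1$, where
\[
\int f\,d\nu_1=c\,\E\Big[J\int_0^1sf(sJ)\,ds\Big].
\]

\paragraph{Step 2: The iterates of $\sT$ are bounded.}
For $\eta>0$ put $M'=M^{(c+\eta)}$ and $w_\eta=w_{M,M'}/\eta\ge0$. With $r$ independent of $M$ and $M'$,
\[
\int\E(y+J)^{-2}w_\eta(y)\,dy=\frac{\E\log(c+rM')-\E\log(c+rM)}\eta\le\frac{\ell(c+\eta)-\ell(c)}\eta .
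\]
So along some sequence $\eta\downarrow0$, the measures $w_\eta\,dy$ converge vaguely on $(0,\infty)$ to a measure $\cW$ with $\int\E(y+J)^{-2}d\cW<\infty$.

By \eqref{eq:B}, $M'=(1+\eta/c)\sB_cM'$ in law. This has two consequences. First, $M'\succeq(1+\eta/c)M$. Hence $\liminf w_\eta(y)\ge\E[M;M<y]/c$, and $c\cW\ge\sA\nu_0$.

Second, $M'\succeq\sB_cM'$, so \eqref{eq:interp} gives $\int fw_\eta\ge\int Q_fw_\eta$. Let $f$ be continuous with compact support. The integrand in $Q_f$ is then continuous, and bounded for $y$ in a compact set. Since $M'\to M$ in law, $Q_f$ converges locally uniformly to its value for $M'=M$. Fatou's lemma yields $\cW\ge\sA\sC\cW$.

By induction $c\cW\ge\sA\sT^j\nu_0$ for all $j$. By \eqref{eq:nu0}, the numbers $a_j=\langle\nu_0,\sT^j\nu_0\rangle$ are bounded. Symmetry and Cauchy--Schwarz give $a_j^2\le a_0a_{2j}$, so $(a_2/a_0)^{2^i}$ is bounded in $i$. Thus $a_2\le a_0$, and then $a_1\le a_0$. That is,
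\begin{equation}\label{eq:spectral}
k\langle\nu_0,\nu_1\rangle\le ct,\qquad k^2\langle\nu_1,\nu_1\rangle\le ct .
\end{equation}

\paragraph{Step 3: The variance bounds.}
By \eqref{eq:nu0} and \eqref{eq:bias},
\[
\langle\nu_0,\nu_1\rangle\ge\frac{c^2}2\,\E\frac J{(M+J+J')^2}=\frac c2\,\E[u(1-u)].
\]
Next, $\int_0^12s(x+sJ)^{-3}ds=x^{-1}(x+J)^{-2}$, and Jensen's inequality gives
\[
\int_0^1\frac{s\,ds}{M+sJ'}\ge\frac{1/2}{M+2J'/3}\ge\frac34\cdot\frac{J'}{(M+J')^2}.
\]
Therefore
\[
\langle\nu_1,\nu_1\rangle=c^2\,\E\int_0^1\frac{JJ's\,ds}{(M+sJ')(M+sJ'+J)^2}\ge\frac{3c^2}4\,\E\frac{JJ'^2}{(M+J')^2(M+J+J')^2}\ge\frac{3c}4\,\E\,\Var(u\mid J).
\]
The last step is the inequality in \eqref{eq:bias} for $\varphi(x)=x/(x+J')$. Now \eqref{eq:spectral} gives \eqref{eq:stable}.
\end{proof}

\subsection{A Stable Nonzero Fixed Point Is Maximal}

Together with Lemma~\ref{lem:stable}, the next lemma proves Lemma~\ref{lem:two}.

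\begin{lemma}
Let $k\ge9$ and $c\ge2.7$. A fixed point $M\not\equiv0$ that satisfies \eqref{eq:stable} has the law of $\bar M^{(c)}$.
\end{lemma}

\begin{proof}
We show that $r$ is usually large, and then that $\sB_c$ contracts between $M$ and $\bar M^{(c)}$.

\paragraph{Step 1: A first lower bound on $r$.}
The variable $u=Mr/(Mr+c)$ is a symmetric function of $K$ independent copies of $M$. The Efron--Stein inequality and \eqref{eq:stable} give
\[
t(1-t)=\E[u(1-u)]+\Var\,u\le t\Big(\frac2k+\frac{4K}{3k^2}\Big).
\]
Since $t>0$, we get $t\ge149/243>0.613$. Hence $(ct)^k\ge1.65^k\ge10k$.

Let $\vartheta(x)=\E[x/(x+J)]$. Then $\E\vartheta(M)=t$, and $\Var\,\vartheta(M)\le\E\,\Var(u\mid J)\le4t/(3k^2)$. By \eqref{eq:bias}, $\E[\vartheta(M)/M;M>0]\le\E(M+J)^{-1}\le1/c$. Put $\Theta=\prod_{i\le k}\vartheta(M_i)$ and $r=\prod_{i\le k}M_i$. H\"older's inequality gives
\[
(\E\Theta)^3\le\E\Theta^2\cdot\E\Big[\Theta\Big(1+\frac{2k}r\Big);\ r>0\Big]\cdot\E\frac r{r+2k}.
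\]
Writing $a(b)=\E\min(r/b,1)$, we conclude that
\[
a(2k)\ge\E\frac r{r+2k}\ge\frac{(1+4/(3k^2t))^{-k}}{1+2k(ct)^{-k}}\ge\frac{e^{-0.242}}{1.2}>0.65 .
\]

\paragraph{Step 2: Improving the bound.}
Apply \eqref{eq:inverse} to $\psi(x)=(1-x/b')_+\le\min(1,b'/(4x))$. For $a=a(b)$ this gives
\begin{equation}\label{eq:boot}
a(b')\ge1-ke^{-ab}-\frac{b'}4\Big(\frac{1+3/(ab)}{ac}\Big)^k .
\end{equation}
Take $b=b'=2k$. Then $a=a(2k)$ satisfies $a\ge1-ke^{-1.3k}-\frac k2(0.467/a)^k$. The right side is concave in $a$. It exceeds $0.76$ at $a=0.65$ and exceeds $0.994$ at $a=0.99$. Hence $a(2k)>0.99$.

Put $B=(c/1.2)^k>1477$. Using \eqref{eq:boot} with $b=2k$ and $b'=B/3$ gives $a(B/3)\ge0.9$.

\paragraph{Step 3: Contraction.}
We have $M\preceq c$ because $\E M\le c$. Iterating $\sB_c$ gives $M\preceq M'$ for $M'=\bar M^{(c)}$. So \eqref{eq:chernoff} and \eqref{eq:inverse} apply to $M$, $M'$ and every $S_\tau$, with $a=0.9$ and $b=B/3$. Let $D=4kc^{k/2}$. Since $16k^2\le B$ and $c^k\le B^2$,
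\[
\Pr(S_\tau<1)\le e^{-B/20}\le B^{-3}\le D^{-2},\qquad
\sum_{j=1}^k\E\frac{c^2}{\sigma_j+c}\le k^2ce^{-0.3B}+kc^2\Big(\frac{1.12}c\Big)^{k-1}\le\frac14 .
\]
Also $\sum_j\E\sqrt{c\sigma_j}\le kc^{k/2}=D/4$.

Take $f(y)=y^{-3/2}v(y)$ in \eqref{eq:interp}, where $v=D$ on $[0,1)$ and $v=1$ on $[1,\infty)$. As $v$ is nonincreasing,
\[
y^{3/2}Q_f(y)\le\sum_{j=1}^k\int_0^1\E\frac{c^2\sqrt{\sigma_j}\,v(S_\tau)}{(\sigma_jyS_\tau+c)^{3/2}}\,d\tau .
\]
For $y<1$ this is at most $\frac D4(1+D\cdot D^{-2})\le\frac D2$. For $y\ge1$, the event $S_\tau\ge1$ contributes at most $\frac14$, and its complement contributes at most $\frac D4\cdot D\cdot D^{-2}=\frac14$. So $Q_f\le f/2$.

Both $M$ and $M'$ are fixed points, so \eqref{eq:interp} gives $\int fw_{M,M'}\le\frac12\int fw_{M,M'}$. The integral is finite because $0\le w_{M,M'}(y)\le\min(y,c)$. Hence $w_{M,M'}=0$, and the two laws agree.
\end{proof}

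\section{Exchanges of Sublinear Size}\label{sec:exchange}

\subsection{Proof of Lemma~\ref{lem:medium}}

We show that a large exchange is locally a regular tree. We can then delete a constant fraction of its hyperedges so that the rest of the hypergraph leaves very few choices for them.

\paragraph{Step 1: Small clusters.}
A \emph{cluster} of $H$ is a 2-connected family of $d$-cliques of $\proj(H)$. Order a cluster so that each clique after the first shares a pair with an earlier one. A later clique is a \emph{tree step} if it has exactly two old vertices, a \emph{free step} if it has no new pair, and a \emph{costly step} otherwise.

Every free step $Q$ contains a pair that first appeared in a costly step. Indeed, consider the step $Q'$ at which the last pair of $Q$ appeared. If $Q'$ were the first clique or a tree step, that pair would have an end whose neighbours at that time all lie in $Q'$. This would force $Q=Q'$.

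As in \eqref{eq:mom}, $\Pr(T_0\subseteq\cH,\ G\subseteq\proj(\cH))=O(p^{|T_0|}\kappa^{|G\setminus\proj(T_0)|})$ for fixed $T_0$ and $G$. Consider ordered clusters of a fixed shape with $i$ costly steps, in which a prescribed subfamily $T_0$ lies in $\cH$. By \eqref{eq:step}, their expected number is
\begin{equation}\label{eq:cluster}
O\big(N\kappa^{\,i/2+K|T_0|-|\proj(T_0)|}\big).
\end{equation}
Call a hyperedge \emph{private} if it shares no pair with another hyperedge of $\cH$. Since $N\asymp\kappa^{-d}$, w.h.p.\ all clusters up to any fixed size have the following two properties.
\begin{enumerate}
\item[(i)] Every ordering as above has at most $2d$ costly steps.
\item[(ii)] At most $2d$ members are non-private hyperedges of $\cH$.
\end{enumerate}
For (ii), take $2d+1$ non-private members and add a partner for each. The resulting family $T_0$ has $K|T_0|-|\proj(T_0)|>d$.

Put $\beta=1/(2K^5)$ and $\rho=48/\beta$, and let $\omega\to\infty$ slowly. Let $\Delta_e$ count the pairs $(h',g)$ such that $e\in\partial h'-g$, $g\in\partial h'$ and $\partial h'-g\subseteq\proj(H)$. Call $H$ \emph{typical} if it has at most $\omega N$ clusters of size at most $\rho$, and $\sum_e\Delta_e^2\le\omega N/\kappa^2$. The last sum counts two $d$-sets that share a pair and miss at most two pairs in total. Its expectation is $O(N/\kappa^2)$ by \eqref{eq:step}. With \eqref{eq:cluster}, this shows that $\cH$ is typical w.h.p. Every subhypergraph of a typical hypergraph is typical.

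\paragraph{Step 2: A large exchange is locally a regular tree.}
We will use that a connected graph with $s\ge\ell$ nodes is covered by at most $3s/\ell$ connected sets of size at most $\ell$. To see this, cut a walk around a spanning tree into segments.

Let $\ell$ be a large constant, and let $(T,T')$ be an exchange of size $m\ge m_0=\max(\ell,\rho)$. Cover $T\cup T'$ by at most $6m/\ell$ clusters of size at most $\ell$, called \emph{pieces}. Let $T_1$ be the set of private members of $T$. By (ii), $|T\setminus T_1|=O(m/\ell)$.

Each pair of each $h\in T_1$ is covered by $T'$. For each such pair, join $h$ to one member of $T'$ that covers it. This defines a bipartite multigraph $\mathcal G$ on $T_1\cup T'$. Nodes of $T_1$ have degree $K$, and nodes of $T'$ have degree at most $K$. Call a node \emph{full} if its degree is $K$. Since $|T'|\le m$, only $O(m/\ell)$ nodes are not full. Each pair of $[n]$ lies in at most two full nodes, one on each side.

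Take a maximal family of disjoint cycles of full nodes, each of length at most $2\rho+7$; a double edge counts as a cycle. A piece together with the cycles of the family that meet it is a cluster of bounded size. In an ordering of this cluster, the last clique of each cycle has two old pairs, so it is a costly or a free step. By (i) there are at most $2d$ costly steps. Their pairs lie in at most $4dK$ full nodes, which bounds the number of full free steps. So each piece meets at most $2d+4dK$ cycles, and the family has $O(m/\ell)$ cycles.

Call a node \emph{regular} if its ball of radius $\rho+3$ in $\mathcal G$ is a tree of full nodes. The ball of any other node contains a node that is not full, or meets a cycle of the family. So only $O_\rho(m/\ell)$ nodes are not regular. Choose $\ell$ so that at least $m/2$ nodes of $T_1$ are regular.

\paragraph{Step 3: Deleting a separated set.}
Greedily choose a set $R$ of $s=\lceil\beta m\rceil$ regular nodes of $T_1$ at mutual distances greater than $4$. Obtain $\mathcal G'$ from $\mathcal G$ by deleting $R$, the neighbours of $R$, and the nodes that are not full. Every node of $\mathcal G'$ is a clique of $\proj(\cH\setminus R)$. The components of $\mathcal G'$ with at least $\rho$ nodes are therefore covered by at most $6m/\rho$ clusters of $\cH\setminus R$, each of size at most $\rho$. Let $E$ be the set of pairs in these clusters, so $|E|\le6Km$.

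Let $h\in R$ and $g\in\partial h$, and let $h'$ be the neighbour of $h$ assigned to $g$. The other pairs of $h'$ belong to nodes of $T_1\setminus R$, so $\partial h'-g\subseteq\proj(\cH\setminus R)$.

Start at one of these nodes and walk away from $h$ in its tree. A surviving node of $T_1$ has at most one deleted neighbour, because at most one node of $R$ is at distance $2$ from it. A surviving node of $T'$ has no deleted neighbour. So the walk can visit $\rho$ nodes of $\mathcal G'$, and hence $\partial h'-g$ meets $E$.

Let $G_E$ be the graph of all pairs $g$ for which some $h'\supset g$ has $\partial h'-g$ contained in $\proj(\cH\setminus R)$ and meeting $E$. We have shown that \emph{every member of $R$ is a clique of $G_E$}.

\paragraph{Step 4: The union bound.}
Fix a typical value $H_0$ of $\cH\setminus R$. The set $E$ has at most $(C\omega N/m)^{6m/\rho}$ possible values, where $C$ denotes a constant. By Cauchy--Schwarz,
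\[
|G_E|\le\sum_{e\in E}\Delta_e=O\big(n^2\sqrt{\omega m/N}\big).
\]
So $G_E$ has at most $(2|G_E|)^{d/2}\le Cn^d(\omega m/N)^{d/4}$ cliques of size $d$. We also have $\Pr(\cH=H_0\cup R)=\Pr(\cH=H_0)(p/(1-p))^s$.

Sum over $H_0$, $E$ and $R$. The probability that the events of Step~1 hold and an exchange of size $m\in[m_0,m_n]$ exists is at most
\[
\Big(\frac{C\omega N}m\Big)^{6m/\rho}\frac{\big(CN(\omega m/N)^{d/4}\big)^s}{s!}\le\Big(C'\omega^{C'}\Big(\frac mN\Big)^{\beta/8}\Big)^m.
\]
Here we used $d/4-1\ge1/4$ and $6/\rho=\beta/8$. If $\omega$ grows slowly enough, the sum over $m$ is $o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:bounded}}

Let $\alpha=1-\delta_d^*$ and $q=n^{-\alpha}$, so that $p\asymp n^{-(d-2+\alpha)}$. Thus $\alpha=3/5$ for $d=3$, $\alpha=3/7$ for $d=4$, and $\alpha=2/(d+1)$ for $d\ge5$. In each case $2/(K+1)<\alpha<2/d$. For $2\le j\le d-1$, a given $j$-set lies in a hyperedge with probability
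\begin{equation}\label{eq:trace}
O(n^{-(j-2+\alpha)})=O\big(q^{\binom j2}\big),\qquad\text{and this is }o\big(q^{\binom j2}\big)\text{ if }j\ge3 .
\end{equation}
The expected number of exchanges $(\{h\},\emptyset)$ is $O(n^dpq^K)=O(n^{2-(K+1)\alpha})=o(1)$. So assume $|T\cup T'|\ge2$.

Let $V$ be the vertex set of $T\cup T'$. Let $H_1$ be the set of hyperedges of $\cH$ inside $V$, let $H_2=(H_1\setminus T)\cup T'$, and let $\Sigma=\proj(H_1)\triangle\proj(H_2)$. Every pair in $\Sigma$ is covered by a hyperedge of $\cH$ that is not inside $V$. For $x\in V$ put
\[
m_x=\deg_{H_1}(x)+\deg_{H_2}(x),\qquad s_x=\deg_\Sigma(x),\qquad \chi_x=\frac{d-2+\alpha}{2d}\,m_x+\frac\alpha2\,s_x-1 .
\]
By \eqref{eq:trace} and $|H_2|\le|H_1|$, each of the finitely many possible shapes occurs
\[
O\big(n^{|V|}p^{|H_1|}q^{|\Sigma|}\big)=O\big(n^{-\sum_x\chi_x}\big)
\]
times in expectation. It remains to show that $\sum_x\chi_x>0$ unless $(T,T')$ is a flip.

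Call $x$ a \emph{leaf} if $m_x=1$; then $s_x=d-1$. If $m_x=3$, then $s_x\ge1$, since two distinct hyperedges through $x$ give it at least $d$ neighbours. If $m_x=2$, then $s_x\ge2$. Equality holds only if $x$ lies in some $h\in T$ and $h'\in T'$ with $|h\cap h'|=d-1$, and we then call $x$ \emph{tight}. We redistribute the charges $\chi_x$ so that all are nonnegative and only leaves and tight vertices can have charge zero.

\paragraph{Case $d\ge5$.}
Here $(d+1)\chi_x=\frac{d-1}2m_x+s_x-(d+1)$. This is $\frac{d-5}2$ at a leaf, zero at a tight vertex, and positive elsewhere. No redistribution is needed.

\paragraph{Case $d=4$.}
Here $56\chi_x=17m_x+12s_x-56$, which is $-3$ at a leaf. Each leaf takes $3$ units, in equal shares, from the non-leaves of its hyperedge. By 2-connectivity there are at least two of these, and each is joined to the leaf in $\Sigma$. So a non-leaf keeps at least $17m_x+10.5s_x-56$ units, which is positive unless it is tight. A tight vertex starts with $2$ units. Each of its two hyperedges has at most one leaf, so it pays at most $2$.

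\paragraph{Case $d=3$.}
Here $30\chi_x=8m_x+9s_x-30$, which is $-4$ at a leaf. Each leaf takes $2$ units from each of the two non-leaves of its hyperedge. A non-leaf keeps at least $8m_x+7s_x-30$ units. This is zero if it is tight and positive otherwise.

\medskip
Thus $\sum_x\chi_x>0$ unless every non-leaf is tight. In that case take a non-leaf, with its hyperedges $h$ and $h'$. The $d-1$ vertices of $h\cap h'$ lie in no further member of $T\cup T'$, so no further member shares a pair with $h$ or $h'$. By 2-connectivity $(T,T')$ is a flip. \qed

\subsection{Proof of Lemma~\ref{lem:flips}}

Let $h=\{u,v_1,\dots,v_{d-1}\}\in\cH$ and $h'=\{u',v_1,\dots,v_{d-1}\}\notin\cH$. They form a flip exactly when $\cH\setminus\{h\}$ covers the $2d-2$ pairs $uv_i$ and $u'v_i$. A hyperedge inside $h\cup h'$ other than $h,h'$ covers $2d-4$ of these pairs, and $p=o(q^{2d-4})$. Together with \eqref{eq:trace}, this shows that
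\[
\E\xi=O(n^{d+1}pq^{2d-2})=O(n^{3-(2d-1)\alpha}),
\]
which is $o(1)$ for $d\ge6$.

Let $d\le5$, so that $\alpha=3/(2d-1)$. The same count shows that w.h.p., in every flip, each of the $2d-2$ pairs is covered by a hyperedge meeting $h\cup h'$ in that pair alone, and these hyperedges are disjoint outside $h\cup h'$. Together with $h$ they form a copy of a fixed hypergraph $H_*$, which is a minimum preimage of the ambiguous graph of \cite{BGP24}. It has $2d-1$ hyperedges, $2d^2-5d+5$ vertices, and $(d-1)!\,((d-2)!)^{2d-2}$ automorphisms. The expected number of its copies therefore tends to
\[
\lim_{n\to\infty}\frac{n^{2d^2-5d+5}p^{2d-1}}{(d-1)!\,((d-2)!)^{2d-2}}=\mu .
\]

We check that the expected count of every proper nonempty subhypergraph of $H_*$ has a positive exponent in $n$. Suppose it has $i$ hyperedges other than $h$.
\begin{itemize}
\item If it contains $h$ and the vertex $u'$, the exponent is $3-\alpha(i+1)>0$.
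\item If it contains $h$ but not $u'$, the exponent is at least $2-\alpha d>0$.
\item If it omits $h$ and contains $j$ of the vertices $v_1,\dots,v_{d-1}$, the exponent is at least $\min(1+j-\alpha j,\ 2+j-2\alpha j)>0$.
\end{itemize}
So $H_*$ is strictly balanced. As for graphs \cite{Bol81}, overlapping copies then contribute $o(1)$ to every factorial moment of the number of copies. That number thus converges to $\Poi(\mu)$, and w.h.p.\ the copies are vertex-disjoint.

Each copy determines $h$ and $h'$, and w.h.p.\ no copy has $h'\in\cH$. So w.h.p.\ the flips correspond bijectively to the copies, and they can be performed independently of each other. \qed

\section{Open Problems}

\begin{enumerate}
\item For $d\ge5$, up to which $c$ is exact recovery possible in polynomial time? For planted matchings a gap below the information-theoretic constant is predicted \cite{ATSZ22,VY26}.
\item What is the limit of $P_n^*$ at $c=c_d^*$, and how wide is the jump?
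\item Does the entropy formula extend to $d=3,4$? This would give the sharp threshold for almost exact recovery in those cases. The numerical estimates of Section~\ref{sec:fixed} use $k\ge9$.
\end{enumerate}

\begin{thebibliography}{BGPY25}
\bibitem[ATSZ22]{ATSZ22} U.~Adomaityte, A.~Toshniwal, G.~Sicuro and L.~Zdeborov\'a. Planted matching problems on random hypergraphs. arXiv:2209.03423, 2022.
\bibitem[BGP24]{BGP24} G.~Bresler, C.~Guo and Y.~Polyanskiy. Thresholds for reconstruction of random hypergraphs from graph projections. \emph{Conference on Learning Theory}, 2024. arXiv:2502.08840.
\bibitem[BGPY25]{BGPY25} G.~Bresler, C.~Guo, Y.~Polyanskiy and A.~Yao. Partial and exact recovery of a random hypergraph from its graph projection. \emph{Conference on Learning Theory}, PMLR 291:534--593, 2025.
\bibitem[Bol81]{Bol81} B.~Bollob\'as. Threshold functions for small subgraphs. \emph{Math. Proc. Cambridge Philos. Soc.} 90, 1981.
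\bibitem[GLX25]{GLX25} S.~Gong, Z.~Li and Q.~Xu. Detection and reconstruction of a random hypergraph from noisy graph projection. arXiv:2506.17527, 2025.
\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Mar86]{Mar86} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem[MG26]{MG26} A.~Morgan and C.~Guo. Achievability of heterogeneous hypergraph recovery from its graph projection. arXiv:2603.01268, 2026.
\bibitem[MMU08]{MMU08} C.~M\'easson, A.~Montanari and R.~Urbanke. Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. \emph{IEEE Trans. Inform. Theory} 54, 2008.
\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications} 19, 2008.
\bibitem[VY26]{VY26} L.~Villani and D.~Yang. Planted matchings in random hypergraphs. arXiv:2612.05323, 2026.
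\end{thebibliography}

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:constant}}\label{app:constant}

Since $\E\sB_cM\le c$, Lemma~\ref{lem:compare} shows that the iterates from the constant $c$ are $\preceq$-decreasing. So they converge in law to a fixed point $\bar M=\bar M^{(c)}$.

\paragraph{Step 1: A tail bound.}
Let $c\ge2.7$, $\lambda=c^k$ and $b=(0.8c)^k$. Then $b\ge\max(1023,100k,\lambda^{3/4})$. Suppose that an iterate has $\E\min(r,b)\ge0.99b$, as the initial one does. By \eqref{eq:chernoff}, the next iterate is below $0.8c$ with probability at most $e^{-b/55}$. Its product then has $\Pr(r<b)\le ke^{-b/55}<0.01$. So the hypothesis holds for all iterates and for their limit. It follows that, for $\bar M$,
\begin{equation}\label{eq:tail}
\Pr(\bar M<0.8c)\le e^{-b/55},\qquad \Pr(r<b)\le ke^{-b/55}.
\end{equation}

\paragraph{Step 2: The zero of $\Phi_d$.}
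Let $R=\bar M_1\cdots\bar M_K/c$, so that $\E R\le\lambda$. Apply Jensen's inequality in both directions, and then \eqref{eq:inverse} with $a=1-ke^{-b/55}$:
\[
-\frac1\lambda\le k\log c-L_c(\bar M)\le\log\E\frac\lambda{1+R}\le K\lambda e^{-ab}+K\Big(\frac3{ab}-\log a\Big)\le\frac{4K}b .
\]
So the integral in $\Phi_d$ converges absolutely. It is at most $4K\cdot2.7/(1023(k-1))<0.014$. At $c=2.716$ we have $kc(\log c-1)<-0.02$, so $\Phi_d(2.716)<0$.

Moreover $\Phi_d'(c)=L_c(\bar M^{(c)})>0$ almost everywhere, and $\Phi_d(c)\to\infty$. Hence the zero $c_d^*$ exists, is unique, and exceeds $2.716$. The bound $c_d^*\le e$ was obtained in the proof of Theorem~\ref{thm:entropy}(a), which does not use it.

\paragraph{Step 3: The expansion.}
Let $\lambda\to\infty$, uniformly over $c\ge2.7$ and $k\ge9$. Call a quantity \emph{negligible} if it is $O(\exp(-\lambda^\gamma))$ for some fixed $\gamma>0$. By \eqref{eq:tail}, discarding the jumps with $r<b$ changes $\bar M$ with negligible probability. What remains of $\bar M/c$ has jumps at most $1/b$, mean $1$ up to a negligible error, and variance $v=\E[1/r;r\ge b]\le1/b$. By Bernstein's inequality, $|\bar M/c-1|\le\lambda^{-1/3}$ outside an event of negligible probability.

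Since $k=O(\log\lambda)$, it follows that $v=(1+o(1))/\lambda$. Outside an event of negligible probability,
\[
\log(1+R)=\log\lambda+\sum_{i=1}^K\log(\bar M_i/c)+\frac{1+o(1)}\lambda .
\]
The exceptional event contributes a negligible amount, because $\E\log^2(1+R)\le\E R\le\lambda$. By Taylor expansion, each term of the sum contributes $-(1+o(1))v/2$ in expectation. Hence $k\log c-L_c(\bar M)=(1+o(1))(k-1)/(2c^k)$, and integrating gives
\[
\frac{\Phi_d(c)}c=\log\lambda-k+\frac{1+o(1)}{2\lambda}.
\]
Setting this to zero gives $(c_d^*)^k=e^k-\frac12+o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

Let $f$ be $1$-Lipschitz for $\|\cdot\|_1$, and reveal the coordinates of $\Xi$ one at a time. The martingale increment $\Delta$ at a coordinate $\Pi\sim\Poi(\mu)$ has $|\Delta|\le\Pi+\mu$. For $\theta,\mu\le1$, conditionally on the past,
\[
\E e^{\theta\Delta}\le1+\theta^2\E[\Delta^2e^{|\Delta|}]\le1+O(\theta^2\mu).
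\]
Hence $\E e^{\theta(f-\E f)}\le e^{O(\theta^2N)}$. Jensen's inequality gives $\theta(\E[f\mid\mathcal D]-\E f)\le O(\theta^2N)+\log(1/\Pr(\mathcal D))$. Kantorovich duality now gives the coupling. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}(b) and (c)}\label{app:recovery}

We work in the Poisson model. We prove (b) for the projection and (c) for the similarity matrix $AX$, which covers both kinds of observation.

\paragraph{Part (b).}
Choose $c'\in(c,c_d^*)$. The estimator samples an independent Poisson vector $X''$ with parameter $c'-c$, and forms the projection $G'$ of $X'=X+X''$. By part (a) and Markov's inequality, there is $s_n=o(N)$ such that w.h.p.\ $X'$ has posterior probability at least $e^{-s_n}$ given $G'$. The vectors with this property form a list of length at most $e^{s_n}$ that depends only on $G'$.

W.h.p.\ $X'$ has entries in $\{0,1\}$. Given $X'$, the vector $X''$ keeps each hyperedge independently with probability $\eta=1-c/c'$. So a listed vector $x$ that misses at least $m$ hyperedges of $X'$ satisfies $x\ge X''$ with probability at most $e^{-\eta m}$.

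Take $m=o(N)$ with $\eta m-s_n\to\infty$. W.h.p.\ every listed $x\ge X''$ misses fewer than $m$ hyperedges of $X'$. Choose such an $x$ with the smallest $\|x\|_1$. Then w.h.p.\ $\|x\|_1\le\|X'\|_1$, and so $\|x-X'\|_1\le2m$. The estimator outputs the support of $x-X''$.

\paragraph{Part (c).}
Suppose that, along a subsequence, an estimator $\widehat X$ has $\|\widehat X(AX)-X\|_1\le\gamma N$ on an event $\mathcal D$ whose probability is bounded below. We may take $\widehat X$ deterministic. Lemma~\ref{lem:transport} with $\theta=N^{-1/2}$ couples $X$ with some $X'\in\mathcal D$ so that $U=X'-X$ has $\E\|U\|_1=O(\sqrt N)$. By \eqref{eq:code}, $\Ent(U)=o(N)$.

From $(AX,U)$ one can compute $\widehat X(AX')$ and set it to zero outside the $d$-cliques of the projection of $X$. The difference between this vector and $X$ has expected norm at most $(\gamma+o(1))N$. It is supported on those cliques, whose expected number is $O(N)$ by \eqref{eq:mom}.

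An integer variable with mean absolute value $x$ has entropy at most $(1+x)\log(1+x)+x\log(2/x)$, which is concave in $x$. Summing over the cliques gives
\[
\Ent(X\mid AX)\le\Ent(U)+O\big(\gamma\log(1/\gamma)\big)N .
\]
For small $\gamma=\gamma(c,d)$ this contradicts part (a). \qed

\end{document}
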